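# A first-order transition inside the staggered charge-order phase of the extended Hubbard model in the atomic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Jędrzejewski and Kotecký proved that at low temperatures the staggered region of the atomic-limit extended Hubbard model contains no phase transition, outside a boundary layer that their method does not reach. We enter this layer near the triple point $(U,\mu)=(2d,d)$ and show that in high dimensions it does contain one. For large $d$ and all temperatures $0<T\le\tau_0d$, there is a first-order line on which at least four staggered phases coexist. At low temperatures it penetrates the staggered region to a depth of order $T\log d$. We also prove that, when $T$, $U$ and $\mu$ are proportional to $d$, the mean-field phase diagram is asymptotically exact, including its first-order transitions.

**Keywords.** Hubbard model, atomic limit, staggered charge order, Blume–Capel antiferromagnet, entropy, chessboard estimates.

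## 1. Introduction

Electrons in a narrow band can lower their repulsion by distributing charge unevenly between two sublattices. The simplest description of this effect is the extended Hubbard model without hopping. On $\mathbb Z^d$, with the nearest neighbour repulsion as the unit of energy, its Hamiltonian is

$$H=\sum_{\langle x,y\rangle}Q_xQ_y+\frac U2\sum_xQ_x^2-\mu\sum_xQ_x,\qquad Q_x=n_x-1. \tag{1.1}$$

By a *phase* we mean a Gibbs state that is invariant and ergodic under some finite-index subgroup of $(2\mathbb Z)^d$. Every periodic extremal Gibbs state is a phase, and every periodic Gibbs state is a mixture of phases. We distinguish phases by

$$\Delta=\lim_{\Lambda}\frac1{|\Lambda|}\sum_{x\in\Lambda}(-1)^{|x|}\langle Q_x\rangle,\qquad \Theta=\lim_{\Lambda}\frac1{|\Lambda|}\sum_{x\in\Lambda}\langle Q_x^2\rangle .$$

Here $\Delta$ is the staggered order parameter, and $\Theta$ is the density conjugate to $U$.

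At zero temperature the $(U,\mu)$ plane consists of three homogeneous regions $H_0,H_\pm$ and a staggered region $S$. The latter is made of the parts $S_{\{+,-\}}$, $S_{\{+,0\}}$ and $S_{\{-,0\}}$. The regions $H_0$, $S_{\{+,-\}}$ and $S_{\{+,0\}}$ meet at $(2d,d)$.

Staggered order at positive temperature $T=1/\beta$ was proved in [Jęd94]. Borgs, Jędrzejewski and Kotecký [BJK96] showed that, at distance more than $b(d)T$ from the boundary of $S$, there are exactly two phases and the free energy is analytic. They left the boundary layers open, and their conjectured diagram has no transition line within the staggered phase. The extensions to small hopping [BK00, FRU01] also rest on a Peierls condition, which degenerates in these layers.

Mean-field theory does predict a first-order transition between two staggered phases [WR76, MRC84]. In spin language, (1.1) is the Blume–Capel antiferromagnet in a field, and the prediction is known as the decomposition of the tricritical point. Numerical studies find it for $d=3$ [SBR23] but not for $d=2$ [KRW92]. We know of no proof in any finite dimension.

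Two general high-dimensional methods do not apply. Biskup and Chayes [BC03] need an infrared bound, whose usual proof uses reflections through bonds, and these are not available for $\mu\ne0$. Peled and Spinka [PS20] need all dominant patterns to be equivalent under a symmetry, which fails on the line studied here.

To state our main result, put

$$\tilde U=U+2T\log2,\qquad \lambda=e^{\beta(\mu-\tilde U/2)},\qquad \kappa=e^{\beta(2d-\mu-\tilde U/2)},$$

$$q=\frac\lambda{1+\lambda},\qquad r=\frac\kappa{1+\kappa},\qquad \gamma=e^{-\beta|\mu-d|}.$$

**Theorem A.** *For every sufficiently small $\epsilon>0$ there are $d_0$ and $\tau_0>0$ with the following property. Let $d\ge d_0$, $0<T\le\tau_0d$, and*

$$|\mu-d|\le T\log\min\Big\{\frac d{(\log d)^3},\sqrt{\frac dT}\Big\},\qquad |\tilde U-2d|\le T\log 2. \tag{1.2}$$

*There is a continuous function $U_c(\mu)$, with $|U_c-2d+2T\log2|\le\epsilon T$, such that:*

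*i) For $U<U_c$, every phase has $|\Delta|$ and $\Theta$ within $\epsilon\gamma$ of $(1+r)/2$.*

*ii) For $U>U_c$, every phase has $|\Delta|$ and $\Theta$ within $\epsilon\gamma$ of $q/2$.*

*iii) For $U=U_c$, every phase is of one of these two kinds. Both kinds occur, each with both signs of $\Delta$. Thus at least four phases coexist, and the free energy is not differentiable in $U$.*

**Remark.** Since $q,1-q,r\ge\gamma/3$, all these phases are staggered, and the jump of $|\Delta|$ is approximately $1/(1+\lambda)$. For $T\le1/d$ the line extends to $\mu=d+T(\log d-3\log\log d)$. This point lies in $S$, at distance more than $\frac12T\log d$ from its boundary. So in high dimensions the conclusion of [BJK96, Theorem A] fails on part of $S$ at every low temperature, and $b(d)\ge\frac12\log d$. Particle-hole symmetry gives a second line near $\mu=-d$.

Our second result covers all values of $U/d$, $\mu/d$ and $T/d>0$. Let $J=2d\beta$ and $a(s)=e^{\beta(\mu s-\tilde Us^2/2)}$. For a probability law $\alpha$ on $\{0,\pm1\}$ with mean $\langle\alpha\rangle$, put $F(\alpha)=\sum_s\alpha(s)\log(a(s)/\alpha(s))$. A *mean-field state* is a pair $(\alpha,\alpha')$ maximizing

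$$F(\alpha)+F(\alpha')-J\langle\alpha\rangle\langle\alpha'\rangle. \tag{1.3}$$

The *sublattice laws* of a phase are the distributions of $Q_x$, averaged over the even sites and over the odd sites.

**Theorem B.** *Fix a reference value of $(J,\beta\mu,\beta\tilde U)$ with $J>0$, and let $\epsilon>0$. There are a neighbourhood $V$ of this point and a $d_0$ such that the following holds for $d\ge d_0$.*

*i) For parameters in $V$, the sublattice laws of every phase are within $\epsilon$ of one of the mean-field states of the reference point.*

*ii) Suppose that two of these mean-field states have different values of $\Theta$. Then, at the reference values of $J$ and $\beta\mu$, the free energy is non-differentiable at some $\beta\tilde U$ within $\epsilon$ of its reference value.*

In particular, wherever all mean-field states are staggered, so are all phases for large $d$. Every mean-field jump of $\Theta$ between staggered states gives a true transition with at least four phases.

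We do not obtain an explicit $d_0$, and we do not prove that there are only four phases on the line.

Theorems A and B follow from Propositions 1–4 of Section 3, which use several earlier ideas. The use of Shearer's inequality goes back to Kahn [Kah01]. Revealing a sparse sample of local labels, and combining it with chessboard estimates in high dimension, comes from Hadas and Peled [HP26], who treated the hard-core gas; see also [Kee26]. Proposition 2 uses a low-rank net as in [BM17] and the coupling of Marton [Mar96]. Proposition 4 is a quantitative form of the forbidden gap argument of [BK06]. The new ingredients are two entropy inequalities, accurate to $o(1/d)$ per site, that require no symmetry between the competing phases.

## 2. Structure of mean-field states and restricted ensembles

Let $S_x\in\{0,\pm1\}$ be the eigenvalue of $Q_x$. A singly occupied site has two states, so the spins have single-site weights $a(s)$ and bond weights $e^{-\beta S_xS_y}$. (The shift in $\tilde U$ is printed with the opposite sign in (2.2) of [BJK96]; the factor $2^{1-S_x^2}$ gives the sign used here.)

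We work on the torus $(\mathbb Z/L\mathbb Z)^d$, with $L\ge8$ divisible by 4. It has $N$ even sites $x$ and $N$ odd sites $y$. We write $z=2d$, $S_e$ for the even spins, and $\bar S_y=z^{-1}\sum_{x\sim y}S_x$. Shannon entropy is $\operatorname{Ent}$, relative entropy is $D(\cdot\|\cdot)$, and one-site laws carry the maximum norm. We often use Pinsker's inequality $\|\alpha-\alpha'\|^2\le D(\alpha\|\alpha')$ and the variational inequality

$$D(\nu\|\nu')\ge E_\nu f-\log E_{\nu'}e^f. \tag{2.1}$$

Define

$$g(m)=\log\sum_sa(s)e^{-Jms},\qquad \pi^m(s)=a(s)e^{-Jms-g(m)},\qquad M(m)=\langle\pi^m\rangle.$$

Then $g'=-JM$ and $g''=J^2\operatorname{Var}(\pi^m)\in[0,J^2]$. The Gibbs measure on the torus is

$$\mathbb P(S)=Z^{-1}\prod_xa(S_x)\prod_ye^{g(\bar S_y)}\pi^{\bar S_y}(S_y).$$

For any measure $\nu$, with expectation $E$ and one-site marginals $\nu_x,\nu_y$, put $K_y=E\,D(\nu(S_y\in\cdot\mid S_e)\|\pi^{\bar S_y})$. Subadditivity of entropy gives

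$$D(\nu\|\mathbb P)\ge\log Z+\sum_yK_y-\operatorname{Ent}(S_e)-\sum_xE\log a(S_x)-\sum_yE\,g(\bar S_y). \tag{2.2}$$

Taking independent even spins of law $\alpha$ in the Gibbs variational principle gives

$$N^{-1}\log Z\ge F(\alpha)+E_{\alpha^{\otimes z}}\,g(\bar S)\ge\Psi(\alpha):=F(\alpha)+g(\langle\alpha\rangle). \tag{2.3}$$

The mean-field states are the pairs $(\alpha,\pi^{\langle\alpha\rangle})$ with $\alpha$ maximizing $\Psi$. By the symmetry of (1.3), $m=\langle\alpha\rangle$ solves $M(M(m))=m$ and determines the pair. Since $M\circ M$ is analytic and bounded, there are finitely many mean-field states.

For the rest of this section assume (1.2), with $d$ and $J$ large. Then

$$g(m)=\log\big(1+\lambda e^{-Jm}+\kappa e^{-J(1-m)}\big),\qquad \tfrac12\le\lambda\kappa\le2,\qquad \gamma\ge\max\{J^{-1/2},(\log d)^3/d\}.$$

Moreover $\lambda,\kappa\in[\gamma/\sqrt2,\sqrt2/\gamma]$, the numbers $q,1-q,r,1-r$ are at least $\gamma/3$, and $q(1-q),r(1-r)\le\sqrt2\gamma$.

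The letters $c,C$ denote positive absolute constants. A quantity is *negligible* if it is $O(e^{-c\gamma J})$, and $\approx$ means equality up to a negligible error. Since $\gamma J\ge\sqrt J$, multiplication by a power of $J$ preserves negligibility. The symbol $o(\cdot)$ refers to $\min(d,J)\to\infty$, uniformly in (1.2).

Near the triple point, the bonds of low energy are $(0,0)$, $(0,+)$ and $(+,-)$. Two restricted ensembles compete:

- One sublattice is frozen at $0$, and the other takes the values $0,+$ freely. The weight per pair of sites is $1+\lambda$.
- One sublattice is frozen at $+$, and the other takes the values $0,-$ freely. The weight per pair of sites is $\lambda(1+\kappa)$.

The weights agree when $\lambda\kappa=1$, that is, when $\tilde U=2d$. The next lemma gives exact mean-field versions of these ensembles. We write $k^*=5-k$.

**Lemma 1.** *There are $(m_1,m_2,m_3,m_4)\approx(-r,0,q,1)$ with $M(m_k)=m_{k^*}$. The laws $\alpha_k=\pi^{m_{k^*}}$ have means $m_k$, and*

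$$\alpha_1\approx(1-r)\delta_0+r\delta_-,\quad\alpha_2\approx\delta_0,\quad\alpha_3\approx(1-q)\delta_0+q\delta_+,\quad\alpha_4\approx\delta_+ .$$

*The numbers $p_k=\Psi(\alpha_k)$ satisfy $p_2=p_3\approx\log(1+\lambda)$ and $p_1=p_4\approx\log(\lambda(1+\kappa))$. For $k\ne l$,*

$$\min\{|m_k-m_l|,\|\alpha_k-\alpha_l\|\}\ge\frac\gamma4,\qquad 1-\sum_s\sqrt{\alpha_k(s)\alpha_l(s)}\ge\frac{|m_k-m_l|}4, \tag{2.4}$$

$$\|\alpha_k-\alpha_l\|+\|\alpha_{k^*}-\alpha_{l^*}\|+|p_k-p_l|\le C|m_k-m_l|. \tag{2.5}$$

*Proof.* On $[q/2,(1+q)/2]$ we have $\pi^m\approx\delta_0$. For $m\approx0$ we have $\pi^m\approx(1-q)\delta_0+q\delta_+$. Hence $M\circ M$ maps this interval into itself and has a fixed point $m_3\approx q$. Put $m_2=M(m_3)$.

Likewise $\pi^m\approx\delta_+$ on $[-1,-r/2]$, and $\pi^m\approx(1-r)\delta_0+r\delta_-$ for $m\approx1$. This gives $m_1$ and $m_4=M(m_1)$. The values of $p_k$ follow from $p_k=g(m_k)+g(m_{k^*})+Jm_km_{k^*}$.

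The first bound in (2.4) is immediate. For the second, the overlaps of the pairs $(1,2),(2,3),(3,4),(1,3)$ are, up to negligible errors, $\sqrt{1-r}$, $\sqrt{1-q}$, $\sqrt q$ and $\sqrt{(1-r)(1-q)}$. The other overlaps are negligible. Now apply $\sqrt{uv}\le(u+v)/2$.

It suffices to check (2.5) for consecutive indices. There it follows from $\lambda\kappa\in[\frac12,2]$, which makes $r$ and $1-q$ comparable. ∎

Put $p=\max_kp_k$ and

$$R_k(m)=g(m)-g(m_k)-g'(m_k)(m-m_k)=D(\pi^{m_k}\|\pi^m).$$

With a small absolute constant $c_0\le1$, fixed in the next proof, let

$$t=\frac{c_0}J,\qquad\sigma=\frac{1-e^{-c_0}}{4\log(e/\gamma)},$$

$$I_1=[-1,-t),\quad I_2=[-t,t],\quad I_3=(t,1-t),\quad I_4=[1-t,1].$$

**Lemma 2.** *If $\bar S$ is the average of $z$ independent spins of law $\alpha_k$, then*

$$\log E\big[\mathbf 1(\bar S\in I_k)\,e^{(1+\sigma)zR_k(\bar S)}\big]\le z(p-p_k)+\omega,$$

*where $\omega$ is $1/d$ plus a negligible quantity.*

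*Proof.* Put $X=\bar S-m_k$. We split the expectation into three kinds of contributions.

*The intervals $I_2$ and $I_4$.* Here $g''\le C_1\gamma J^2$, with $C_1$ independent of $c_0$. So the exponent is at most

$$W=\theta zX^2\,\mathbf 1(|X|\le2t),\qquad\theta=C_1\gamma J^2 .$$

The law $\alpha_k$ has mass at most $e^{-\gamma J/4}$ outside its main atom. For one spin and $|h|\le\gamma J/16$, this gives $\log Ee^{h(S-m_k)}\le vh^2/2$ with $v=4e^{-\gamma J/8}$. By Chernoff's bound,

$$\operatorname{Prob}(|X|\ge u)\le2\exp\big(-z\min\{u^2/(2v),\,u\gamma J/32\}\big).$$

Choose $c_0\le1/(256C_1)$. For $u\le2t$ the minimum is then at least $4\theta u^2$. Hence $\operatorname{Prob}(W\ge w)\le2e^{-4w}$ and $Ee^{2W}\le3$. Also $EW^2\le\theta^2z^2EX^4\le C\theta^2e^{-\gamma J/4}$. Therefore

$$Ee^W-1\le E[We^W]\le(3EW^2)^{1/2},$$

which is negligible.

*The central parts $[-1,-r/2]$ of $I_1$ and $[q/2,(1+q)/2]$ of $I_3$.* Here $g''$ is negligible, so $2R_k\le\theta X^2$ with $\theta$ negligible. Hoeffding's bound $\operatorname{Prob}(|X|\ge u)\le2e^{-zu^2/2}$ gives $Ee^{\theta zX^2}\le1+8\theta$.

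*The rest of $I_1$ and $I_3$.* This consists of three intervals, which we parametrize by $u$:

| $k$ | $m$ | $\xi$ | $\xi'$ |
|---|---|---|---|
| 3 | $u$ | $\lambda$ | $\lambda$ |
| 3 | $1-u$ | $1/\lambda$ | $\kappa$ |
| 1 | $-u$ | $\kappa$ | $1/\lambda$ |

Write $\hat\xi=\xi/(1+\xi)$, and similarly $\hat\xi'$. Both are at least $\gamma/3$. In each case $t<u<\hat\xi/2$ and $R_k(m)\approx\log(1+\xi'e^{-Ju})$. By Lemma 1, up to a negligible error,

$$p-p_k\ge\log\frac{1+\xi'}{1+\xi}.$$

In the three cases the variables $S$, $1-S$ and $-S$, respectively, are Bernoulli$(\hat\xi)$ up to negligible mass. Apply Chernoff's bound to the lower tail, with $e^h=\xi(1-u)/u\le CJ^2$. It gives $\operatorname{Prob}(\bar S=m)\le e^{-z(G(u)-o(\gamma))}$, where

$$G(u)=u\log\frac u{\hat\xi}+(1-u)\log\frac{1-u}{1-\hat\xi}\ \ge\ \max\Big\{\frac{\hat\xi}8,\ \log(1+\xi)-u\log\frac{e\xi}u\Big\}.$$

If $u\ge J^{-3/4}$, then $R_k=o(\gamma)$ and $G\ge\gamma/24$.

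If $t<u<J^{-3/4}$, then $G\ge\log(1+\xi)-o(\gamma)$ and

$$R_k\le\log(1+\xi')-(1-e^{-c_0})\hat\xi'+o(\gamma).$$

Since $\log(1+\xi')\le2\hat\xi'\log(e/\gamma)$, we also have $\sigma R_k\le\frac12(1-e^{-c_0})\hat\xi'+o(\gamma)$.

In both cases $(1+\sigma)R_k-G\le p-p_k-c\gamma$. As $\bar S$ takes at most $2z+1$ values, these intervals contribute at most

$$(2z+1)e^{z(p-p_k)-c\gamma z}\le d^{-1}e^{z(p-p_k)} .$$

Adding the contributions proves the lemma. ∎

## 3. Proof of Theorems A and B

We call $y,y'$ a *diagonal pair*, written $y\diamond y'$, if $y'-y=\pm e_i\pm e_j$ with $i\ne j$. The symbol $\operatorname{av}$ denotes a uniform average over sites, bonds or diagonal pairs of the torus. Under (1.2), define the *label* $\varphi_y$ of an odd site by $\bar S_y\in I_{\varphi_y}$.

**Proposition 1.** *Assume (1.2) and $D(\nu\|\mathbb P)\le2N/d^2$. Put $\mathcal W=\operatorname{av}_{y\diamond y'}E|m_{\varphi_y}-m_{\varphi_{y'}}|$. Then, uniformly in $L$ and $\nu$,*

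$$d\,\mathcal W+\operatorname{av}_{x\sim y}\|\nu_x-E\alpha_{\varphi_y}\|+\operatorname{av}_y\|\nu_y-E\alpha_{\varphi_y^*}\|+\operatorname{av}_yE(p-p_{\varphi_y})=o(\gamma).$$

*Proof.* Let $\mathcal R$ contain each odd site independently with probability $1/z$, independently of $S$. Put $Y=(\mathcal R,\varphi|_{\mathcal R})$.

*Decomposition.* Each even site lies in $z$ of the neighbourhoods $\partial y=\{x:x\sim y\}$. Shearer's inequality, applied conditionally on $Y$, gives

$$\operatorname{Ent}(S_e)\le\mathcal I+\frac1z\sum_y\operatorname{Ent}(S_{\partial y}\mid Y,\varphi_y),$$

$$\mathcal I=\operatorname{Ent}(\varphi|_{\mathcal R}\mid\mathcal R)+\frac1z\sum_y\operatorname{Ent}(\varphi_y\mid Y).$$

For every $k$ we have the identity

$$g(\bar S_y)+\frac1z\sum_{x\sim y}\log a(S_x)=p_k+R_k(\bar S_y)+\frac1z\sum_{x\sim y}\log\alpha_k(S_x).$$

Use it with $k=\varphi_y$ in (2.2), together with $\log Z\ge Np$ from (2.3). The result is

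$$D(\nu\|\mathbb P)+\mathcal I\ge\sum_y\big[K_y+A_y-ER_{\varphi_y}(\bar S_y)\big], \tag{3.1}$$

where

$$A_y=E(p-p_{\varphi_y})+\frac1zE\,D\big(\operatorname{law}(S_{\partial y}\mid Y,\varphi_y)\,\big\|\,\alpha_{\varphi_y}^{\otimes z}\big).$$

Given $\varphi_y=k$, the conditional law is supported on $\{\bar S_y\in I_k\}$. So (2.1) and Lemma 2 give

$$(1+\sigma)ER_{\varphi_y}(\bar S_y)\le A_y+\omega/z. \tag{3.2}$$

The bracket in (3.1) is therefore at least $K_y+\frac\sigma2A_y-\omega/z$.

*The cost of unequal labels.* Let $K_{xy}=E\,D(\operatorname{law}(S_x\mid Y,\varphi_y)\|\alpha_{\varphi_y})$. Relative entropy with respect to a product measure is superadditive, so $A_y\ge z^{-1}\sum_{x\sim y}K_{xy}$.

Fix $x$. With probability at least $1/e$, exactly one neighbour $y'$ of $x$ belongs to $\mathcal R$. This neighbour is then uniform and independent of $S$. On this event apply (2.1) with

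$$f_{yy'}=\tfrac12\log(\alpha_{\varphi_{y'}}/\alpha_{\varphi_y}),$$

which is determined by $(Y,\varphi_y)$. Off this event use $D\ge0$. Since $f_{yy'}=-f_{y'y}$, the terms $Ef_{yy'}(S_x)$ cancel when we average over $y$ and $y'$. What remains is

$$\frac1z\sum_{y\sim x}K_{xy}\ge\frac1{ez^2}\sum_{y,y'\sim x}E\Big[-\log\sum_s\sqrt{\alpha_{\varphi_y}(s)\alpha_{\varphi_{y'}}(s)}\Big].$$

At least half of these pairs are diagonal. By (2.4),

$$\operatorname{av}A_y\ge\operatorname{av}K_{xy}\ge\mathcal W/(8e). \tag{3.3}$$

*The information in the sample.* Let $h_y(s)$ be the conditional entropy of $\varphi_y$, given a density-$s$ sample of the other odd sites and their labels. Reveal the sample in a uniformly random order. The chain rule gives

$$\operatorname{Ent}(\varphi|_{\mathcal R}\mid\mathcal R)=\sum_y\int_0^{1/z}h_y(s)\,ds,\qquad\operatorname{Ent}(\varphi_y\mid Y)\le h_y(1/z).$$

Entropy is bounded by the cross-entropy of any prediction. Predict $\varphi_y$ from $\varphi_{y'}$ by giving probability $d^{-2}$ to each of the three other labels. This shows that

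$$\operatorname{Ent}(\varphi_y\mid\varphi_{y'})\le4d^{-2}+2\log d\cdot\nu(\varphi_y\ne\varphi_{y'}).$$

Use this with a uniformly chosen sampled diagonal neighbour, if there is one. Each site has $2d(d-1)$ diagonal neighbours, and $\operatorname{av}_{y\diamond y'}\nu(\varphi_y\ne\varphi_{y'})\le4\mathcal W/\gamma$. Thus

$$\operatorname{av}h_y(s)\le(1-s)^{2d(d-1)}\log4+\frac4{d^2}+\frac{8\log d}\gamma\,\mathcal W .$$

Since $\sigma\gamma d\ge c(\log d)^2$, (3.3) gives, for large $d$,

$$\frac{\mathcal I}N\le\frac C{d^2}+\frac{8\log d}{\gamma d}\,\mathcal W\le\frac C{d^2}+\frac\sigma4\operatorname{av}A_y .$$

*Conclusion.* Inserting this bound into (3.1), we obtain

$$\operatorname{av}(K_y+A_y)\le\frac C\sigma\Big(\frac1{d^2}+\frac\omega d\Big)=o(\gamma/d).$$

Here we also used $\sigma\gamma\ge c/J$. By (3.2) and (3.3), the same bound holds for $\mathcal W$, $\operatorname{av}K_{xy}$ and $\operatorname{av}ER_{\varphi_y}$. Pinsker's inequality gives

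$$\|\nu_x-E\alpha_{\varphi_y}\|\le K_{xy}^{1/2},\qquad\|\nu_y-E\alpha_{\varphi_y^*}\|\le K_y^{1/2}+(ER_{\varphi_y})^{1/2}.$$

The claim follows because $\sqrt{\gamma/d}\le\gamma$. ∎

We turn to temperatures of order $d$. Let $P$ be the averaging operator from functions on the even sites to functions on the odd sites, so that $\bar S=PS_e$. The eigenvalues of $P^*P$ are $(d^{-1}\sum_i\cos\vartheta_i)^2$, with $\vartheta$ in the dual torus. Let $\Pi$ be the spectral projection onto the eigenvalues larger than $d^{-1/2}$. Hoeffding's inequality gives

$$\operatorname{rank}\Pi\le2Ne^{-\sqrt d/2}. \tag{3.4}$$

Below, $|\cdot|_2$ is the Euclidean norm.

**Proposition 2.** *Let $(J,\beta\mu,\beta\tilde U)$ lie in a compact set, on which the constants may depend. Suppose that $D(\nu\|\mathbb P)\le2N/d^2$ and that $|\Pi(S_e-ES_e)|_2^2\le N/d^2$ holds $\nu$-almost surely. Put $\bar\nu_y=z^{-1}\sum_{x\sim y}\nu_x$. Then, for large $d$,*

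$$d\operatorname{av}_{x\sim y}\|\nu_x-\bar\nu_y\|^2+\operatorname{av}_y\big[\max\Psi-\Psi(\bar\nu_y)\big]+\operatorname{av}_y\|\nu_y-\pi^{\langle\bar\nu_y\rangle}\|\le Cd^{-1/4}.$$

*Proof.* Let $\mathcal D=\sum_x\operatorname{Ent}(S_x)-\operatorname{Ent}(S_e)$. We first couple $S_e$ to independent spins $S'_x$ with the same marginals.

Order the even sites, and let $\nu^x$ be the law of $S_x$ given the earlier spins. Given $S_e$, proceed independently for each $x$. Put $S'_x=S_x$ with probability $\min\{1,\nu_x(S_x)/\nu^x(S_x)\}$. Otherwise draw $S'_x$ from the normalization of $(\nu_x-\nu^x)_+$. Given all earlier spins of both families, $S'_x$ has law $\nu_x$. So $S'$ has the product law.

The chain rule for $\mathcal D$ and the inequality $(f-1)^2/f\le2(f\log f-f+1)$, valid for $f\ge1$, give

$$\sum_xE\big[\operatorname{Prob}(S'_x\ne S_x\mid S_e)^2\big]\le2\mathcal D .$$

Hence $v=S_e-E[S'\mid S_e]$ satisfies $Ev=0$ and $E|v|_2^2\le8\mathcal D$. By independence, $E|\Pi(S'-ES')|_2^2\le\operatorname{rank}\Pi$. The hypothesis and (3.4) now give

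$$\mathcal V:=E|Pv|_2^2\le d^{-1/2}E|v|_2^2+E|\Pi v|_2^2\le8d^{-1/2}\mathcal D+3N/d^2. \tag{3.5}$$

Write $\bar S_y=m'_y+(Pv)_y$, where $m'_y=E[\bar S'_y\mid S_e]$. The variable $m'_y$ has mean $\langle\bar\nu_y\rangle$ and variance at most $1/z$. By convexity, $Eg(m'_y)\le Eg(\bar S'_y)$.

Expand $g$ about $m'_y$. In the linear term we may subtract the constant $g'(\langle\bar\nu_y\rangle)$, because $Ev=0$. Using $g''\le J^2$ and (3.5), we obtain

$$\begin{aligned}\sum_yEg(\bar S_y)-\sum_yEg(\bar S'_y)&\le J^2\sqrt{N\mathcal V/z}+\tfrac12J^2\mathcal V\\&\le J^2\big(Nd^{-5/4}+d^{1/4}\mathcal V\big)\le\tfrac12\mathcal D+CNd^{-5/4}.\end{aligned} \tag{3.6}$$

Next define

$$\Psi_z(\alpha)=\Psi(\alpha)+\frac1{2z}g''(\langle\alpha\rangle)\operatorname{Var}(\alpha).$$

A third-order Taylor bound in (2.3) gives $N^{-1}\log Z\ge\max\Psi_z-Cz^{-3/2}$. The same bound, with $\operatorname{Var}(\bar S'_y)\le\operatorname{Var}(\bar\nu_y)/z$, gives

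$$F(\bar\nu_y)+Eg(\bar S'_y)\le\Psi_z(\bar\nu_y)+Cz^{-3/2}.$$

Finally,

$$\sum_xF(\nu_x)=\sum_y\Big[F(\bar\nu_y)-\frac1z\sum_{x\sim y}D(\nu_x\|\bar\nu_y)\Big].$$

Inserting these relations and (3.6) into (2.2) yields

$$\operatorname{av}_y\big[K_y+\max\Psi_z-\Psi_z(\bar\nu_y)\big]+\operatorname{av}_{x\sim y}D(\nu_x\|\bar\nu_y)+\frac{\mathcal D}{2N}\le Cd^{-5/4}.$$

All terms on the left are nonnegative. The first two asserted bounds follow from Pinsker's inequality and $|\Psi_z-\Psi|\le C/d$. For the third, use

$$\|\nu_y-\pi^{\langle\bar\nu_y\rangle}\|\le K_y^{1/2}+J\,E|\bar S_y-\langle\bar\nu_y\rangle|$$

and $\operatorname{av}\operatorname{Var}(\bar S_y)\le2/z+2\mathcal V/N\le C/d$. ∎

We now treat the two regimes together. In each we fix a tolerance $\delta$ and a list of *types* $k$, with even law $\alpha_k$ and odd law $\alpha_{k^*}$.

- *Setting A.* Assume (1.2), with $d$ and $J$ large depending on a small $\epsilon$. Take $\delta=\epsilon\gamma$. The types are those $k\in\{1,2,3,4\}$ with $p-p_k\le\delta$.
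- *Setting B.* The types are the mean-field states of the reference point. Take $\delta=\epsilon$, less than a third of the distance between any two of their even laws. The parameters are close to the reference point and $d$ is large, both depending on $\epsilon$.

A *block* is a set $B_u=2u+\{0,1,2\}^d$. Give its site $2u+\zeta$ the weight $2^{-\#\{i:\,\zeta_i\ne1\}}$. The *test sets* of a block are the even and odd parts of the block and of each of its $2d$ faces. Each test set carries at least a quarter of the weight of its parity class in the block.

A block is *good of type $k$* if the weighted empirical law of the spins is within $\delta$ of $\alpha_k$ on every even test set, and within $\delta$ of $\alpha_{k^*}$ on every odd test set. A block with no type is *bad*. Types are mutually exclusive. Adjacent good blocks have the same type, since they share a face.

**Proposition 3.** *In either setting, every set $\mathcal A$ of blocks satisfies*

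$$\mathbb P(\text{all blocks in }\mathcal A\text{ are bad})\le\eta^{|\mathcal A|},\qquad\eta=\exp(-2^{d-1}/d^2).$$

*Proof.* The measure $\mathbb P$ is reflection positive in planes through sites, and badness is invariant under the coordinate reflections of a block. The chessboard estimate [FILS78] bounds the left side by $\mathbb P(\text{all blocks are bad})^{|\mathcal A|/n}$, where $n=2N/2^d$ is the number of blocks. It therefore suffices to prove

$$\mathbb P(\text{all blocks are bad})\le e^{-N/d^2}. \tag{3.7}$$

*A Poincaré inequality.* Fold $(\mathbb Z/4\mathbb Z)^d$ onto a block by mapping $0,1,2,3$ to $0,1,2,1$ in each coordinate. The uniform measure becomes the normalized block weight. A uniform site, bond or diagonal pair, folded into a uniformly chosen block, is uniform on the torus.

The diagonal walk on $(\mathbb Z/4\mathbb Z)^d$ has eigenvalues

$$\frac{(\sum_ic_i)^2-\sum_ic_i^2}{d(d-1)},\qquad c_i\in\{0,\pm1\}.$$

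Except for the two characters that are constant on parity classes, $|\sum c_i|\le d-1$. Since $\sum c_i^2\ge|\sum c_i|$, these eigenvalues are at most $1-2/d$. So for a real function $f$ on one parity class and $j=2$,

$$\operatorname{av}_{\text{all pairs}}|f(y)-f(y')|^j\le\frac d2\operatorname{av}_{\text{diagonal pairs}}|f(y)-f(y')|^j. \tag{3.8}$$

Applying this to the indicators of level sets gives the same inequality for $j=1$.

*Conditioning.* Suppose that (3.7) fails. Partition the event that all blocks are bad according to the following data:

- The empirical laws on all test sets. There are at most $e^{Cd^2}$ possibilities per block.
- In Setting A, for each block, the smallest index $k_u\in\{1,2,3,4\}$ minimizing the weighted average of $|m_{\varphi_y}-m_k|$ over its odd sites.
- In Setting B, the cell containing $\Pi S_e$ in a partition of the ball of radius $\sqrt N$ into sets of diameter at most $\sqrt N/d$. At most $(5d)^{\operatorname{rank}\Pi}$ cells are needed.

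By (3.4), there are at most $e^{N/d^2}$ classes for large $d$. So one class has probability at least $e^{-2N/d^2}$. Let $\nu$ be $\mathbb P$ conditioned on it. Then $D(\nu\|\mathbb P)\le2N/d^2$.

Under $\nu$, each empirical law is deterministic, and hence equals the weighted average of the one-site marginals. We will find a block whose marginals are, on weighted average over each parity class, within $\delta/4$ of a listed type. That block is then good, which is a contradiction.

*Setting A.* By the choice of $k_u$ and by (3.8) with $j=1$, the weighted average of $E|m_{\varphi_y}-m_{k_u}|$, averaged over all blocks, is at most $d\mathcal W/2$. Proposition 1 and (2.5) therefore show that

$$\|\nu_x-\alpha_{k_u}\|+\|\nu_y-\alpha_{k_u^*}\|+(p-p_{k_u})$$

has average $o(\gamma)$ over blocks $u$ and folded bonds $xy$. In some block its average is at most $\delta/4$. There $k_u$ is a listed type, and we are done.

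*Setting B.* Proposition 2 applies. Diagonal pairs have common neighbours, so $\operatorname{av}_{x\diamond x'}\|\nu_x-\nu_{x'}\|^2\le Cd^{-5/4}$. Let $\alpha^u$ be the weighted average of $\nu_x$ over the even sites of $B_u$. By (3.8) with $j=2$, the mean square of $\|\nu_x-\alpha^u\|$ is at most $Cd^{-1/4}$. Proposition 2 and the uniform continuity of $\Psi$ then show that

$$\|\nu_x-\alpha^u\|+\|\nu_y-\pi^{\langle\alpha^u\rangle}\|+\max\Psi-\Psi(\alpha^u)$$

has average tending to zero over blocks and folded bonds. Choose a block where its average is smallest. By compactness, for large $d$ and parameters near the reference point, $(\alpha^u,\pi^{\langle\alpha^u\rangle})$ is within $\delta/8$ of a listed type. This is the required block. ∎

**Proposition 4.** *In either setting, every phase has sublattice laws within $2\delta$ of $(\alpha_k,\alpha_{k^*})$ for some listed type $k$.*

*Proof.* Fix a direction $e_i$ and $\ell\ge1$. Let $\mathcal E_u$ be the event that $B_u$ and $B_{u+\ell e_i}$ are not both good of the same type. Consider the blocks in a coordinate plane containing these two. Call blocks $*$-adjacent if their indices have $\ell_\infty$ distance 1.

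On $\mathcal E_u$ there is a $j\in\{0,\dots,\ell\}$ such that $u+je_i$ starts a self-avoiding $*$-path of $1+\min(j,\ell-j)$ bad blocks. Indeed, otherwise every bad $*$-cluster meeting the segment lies in a square containing neither endpoint. The exterior $*$-boundary of such a cluster is nearest neighbour connected [Tim13] and consists of good blocks. Going around these clusters would join the endpoints by a path of good blocks.

The sum of $\eta^{|\text{path}|}$ over all these paths is at most $2\sum_{s\ge1}8^{s-1}\eta^s\le3\eta$.

Let $\mathcal U$ consist of the indices in one coset of $(5\ell\mathbb Z)^d$ for which all these paths lie in the box $\{0,\dots,L-1\}^d$. Paths belonging to different $u\in\mathcal U$ are disjoint. By Proposition 3, any $s$ of the events $\mathcal E_u$ occur together with probability at most $(3\eta)^s$. For $s=\lceil20\eta|\mathcal U|\rceil$,

$$\mathbb P(\text{at least }s\text{ of the }\mathcal E_u\text{ occur})\le\binom{|\mathcal U|}s(3\eta)^s\le2^{-s}.$$

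This is exponentially small in $L^d$. The marginal of any Gibbs state on the box has density at most $e^{O(L^{d-1})}$ with respect to $\mathbb P$. Let $L\to\infty$ and average over the cosets. In every periodic Gibbs state, the spatial average of the probability of $\mathcal E_u$ is then at most $20\eta$.

Any nonzero $w\in\mathbb Z^d$ is a sum of at most $d$ vectors along the axes. So, on average over $u$, the blocks $B_u$ and $B_{u+w}$ are good of the same type with probability at least $1-20d\eta$.

In a phase, the frequency $\theta_k$ of blocks of type $k$ is almost surely constant. Average over $w$ in large cubes and apply the ergodic theorem. This gives

$$\max_k\theta_k\ge\sum_k\theta_k^2\ge1-20d\eta .$$

The sublattice laws are the mean empirical laws of the blocks, and $20d\eta\le\delta$ for large $d$. The claim follows. ∎

We shall use two standard facts [Geo11]. The ergodic components of a periodic Gibbs state are Gibbs states. In every periodic Gibbs state, $\Theta/2$ is a supergradient of the free energy as a concave function of $U$. In particular, if $U_1<U_2$, every value of $\Theta$ at $U_1$ is at least every value at $U_2$.

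*Proof of Theorem A.* It suffices to prove the theorem with $C\epsilon$ in place of $\epsilon$. By Proposition 4 and Lemma 1, every phase is of one of two kinds. For types 1 and 4, $|\Delta|$ and $\Theta$ are within $C\epsilon\gamma$ of $(1+r)/2$. For types 2 and 3, they are within $C\epsilon\gamma$ of $q/2$.

Since $r\ge\gamma/3$ and $1-q\ge\gamma/3$ throughout (1.2), the first kind always has $\Theta>\frac12+\frac\gamma{10}$. The second always has $\Theta<\frac12-\frac\gamma{10}$.

By Lemma 1, $p_4-p_3\approx\log\frac{1+\kappa}{1+1/\lambda}$. This logarithm has the sign of $\log(\lambda\kappa)=\beta(2d-\tilde U)$, and its modulus is at least $c\gamma|\log(\lambda\kappa)|$. Hence only the first kind is listed when $\tilde U<2d-C\epsilon T$, and only the second when $\tilde U>2d+C\epsilon T$. Monotonicity of $\Theta$ now gives a unique $U_c$ between these values for which i) and ii) hold.

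The set of $(U,\mu)$ at which a given kind occurs is closed. To see this, average a sequence of such phases over translations in $(2\mathbb Z)^d$ and take a weak limit. The limit is a Gibbs state with $\Theta$ on the same side of $\frac12$, so it has an ergodic component of that kind. Thus both kinds occur at $U_c$. The graph of $U_c$ is exactly the set where both occur, so it is closed and $U_c$ is continuous.

A unit translation reverses $\Delta$, which gives four distinct phases. The two kinds give distinct supergradients, so the free energy is not differentiable at $U_c$. ∎

*Proof of Theorem B.* Part i) is Proposition 4, with a smaller $\epsilon$.

For ii), let $u_0$ be the reference value of $\beta\tilde U$. Let $\mathcal T$ be the finite set of mean-field values of $\Theta$ at $u_0$. Choose $\epsilon'$ less than a quarter of the smallest gap in $\mathcal T$. By i), there is a $\rho\in(0,\epsilon)$ such that, for large $d$, all phases on $[u_0-\rho,u_0+\rho]$ have $\Theta$ within $\epsilon'$ of $\mathcal T$.

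The functional (1.3) is affine in $\beta\tilde U$, with slope $-\Theta$. So all mean-field states at $u_0-\rho$ have $\Theta\ge\max\mathcal T$, and all those at $u_0+\rho$ have $\Theta\le\min\mathcal T$. By i) at these two points, the same bounds hold for the phases up to $\epsilon'$.

If the concave free energy were differentiable on the whole interval, its derivative would be continuous. Then $\Theta$ would take all intermediate values, including those in the gaps of $\mathcal T$. This is a contradiction. ∎

**Remark.** The temperature range in Theorem A has the optimal order. A unit change of one spin moves the conditional law of a neighbour by at most $\beta$ in Wasserstein distance, so Dobrushin's criterion gives uniqueness for $T>2d$.

We expect the range of $\mu$ to be optimal to leading order at low temperatures, for the following heuristic reason. On the background with even sites $+$ and odd sites $0$, the excitations "$0$ at an even site" and "$-$ at an odd site" exclude each other on neighbouring sites. They form a hard-core gas with activities $1/\lambda$ and $\kappa$. The hard-core threshold $e/(2d)$ of [Kee26] then suggests that the line ends near $\mu=d+T\log(2d/e)$. We have not proved this.
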